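# Unitary Quantization of Moore–Tachikawa Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal nilpotent orbits of types $D_4$ and $E_6$ belong to a family of symplectic cones $X$ attached to a semisimple group $G$ and a punctured surface. We quantize these cones uniformly in $G$ and in the genus, for any positive number $b$ of maximal punctures. The quantized ring of functions is simple and carries an explicit positive twisted trace. Hence $X$ has an even unitary short star-product, as predicted by Beem, Peelaers and Rastelli.

For even $b$ we also quantize a real form of $X$. The Hilbert space consists of holomorphic half-forms on a cone over $b$ copies of the flag variety, and we compute its norm and reproducing kernel. For $G=SL_2$, $b=4$ and genus zero we recover Brylinski's model of the minimal representation of $SO(4,4)$. The source of positivity is the algebra of differential operators on the basic affine space.

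## §1. Introduction.

**I. Quantization of Cones.** Let $R=\bigoplus_{k\ge0}R_k$ be the ring of functions on a complex symplectic cone $X$, with Poisson bracket of degree $-2$. Let $A=\bigcup F_kA$ be a filtered quantization of $R$. There are two ways to ask for a Hilbert space.

The first is to choose a real form of $X$, given by an antilinear anti-involution $\dagger$ of $A$. One then seeks an $A$-module with a positive inner product for which $a^\dagger$ is adjoint to $a$. Brylinski [B] constructed such modules for real minimal nilpotent orbits, on holomorphic half-forms over a Lagrangian cone.

The second is to regard $X$ itself as a real phase space. The Hilbert space should then be a completion of $A$, with inner product $\mathrm{Tr}(a\,\tau(a'))$. Here $\tau$ is an antilinear automorphism and $\mathrm{Tr}$ is a twisted trace. Orthogonalizing the filtration identifies $A$ with $R$ and gives a *short* star-product: $R_k*R_l$ has no component of degree less than $|k-l|$.

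Beem, Peelaers and Rastelli predicted that an even product of this kind exists on every Higgs branch ([B-P-R]; see [E-S] for the mathematical formulation). A companion conjecture says that canonical quantizations of conical symplectic singularities are simple algebras ([L-M-M]).

**II. The Minimal Representation of $SO(4,4)$.** In [B, Example 9.1], which goes back to Kostant [Ko], the Fock space is
$$H=\bigoplus_{n\ge0}(S^n\mathbb C^2)^{\otimes4},\qquad \|v_n\|^2=\frac{(n!)^2}{n+1}.\tag{1.1}$$
Here $v_n$ is the $n$-th power of a highest weight coordinate. The proof in [B] verifies the commutation relations of $\mathfrak{so}(8)$ by a Capelli identity. But the answer (1.1) involves only the group $SL_2$ and the number $4$. We will replace these by any simply connected semisimple group and any larger even number. In general no finite-dimensional Lie algebra is available to generate the operators.

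**III. Moore–Tachikawa Cones.** Moore and Tachikawa [M-T] predicted a symplectic variety with $G^b$-symmetry for each surface of genus $g$ with $b$ punctures. Ginzburg and Kazhdan gave a construction in genus zero. We use the construction of Braverman, Finkelberg and Nakajima [B-F-N2], which comes with a quantization $A$. Following [B-T-X], we incorporate the genus through $g$ adjoint representations. Throughout we assume
$$b\ge1,\qquad \kappa:=b+2g-2>0.$$

Our results hold for every simply connected semisimple $G$. The algebra $A$ has a positive twisted trace (Theorem 5.1), $X$ has an even unitary short star-product (Corollary 5.2), and $A$ is simple (Theorem 5.3). For even $b$, the algebra $A$ acts irreducibly and unitarily on
$$H=\bigoplus_\lambda V_\lambda^{\otimes b},\qquad \|v_\lambda\|^2=\frac1{\dim V_\lambda}\prod_{\alpha>0}(\rho_\alpha)_{\lambda_\alpha}^{\,b-2}\,(\rho_\alpha+\tfrac12)_{\lambda_\alpha}^{\,2g}\tag{1.2}$$
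(Theorem 5.4). Here $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$ and $(z)_n=z(z+1)\cdots(z+n-1)$.

We do not prove the conjectures in I for arbitrary cones, and we do not treat non-maximal punctures or other real forms. We neither prove nor use finite generation of $R$.

**IV. Outline of this Paper.** In §2 we define $A$ and construct two symmetries of it. In §3 we realize $A$ by difference operators whose coefficients are differential operators on the basic affine space. In §4 we locate the zeros of certain pairings of these coefficients and prove that the pairings are definite. The main results are stated in §5 and proved in §§6–7. We compute the reproducing kernel in §8 and give examples in §9.

For covers of nilpotent orbits, positivity follows from the work of Davis and Mason-Brown [D-M]. Positive traces on Kleinian singularities of type $A$ are studied in [E-K-R-S].

The weight defining our trace is the integrand of the sphere partition function found by physicists ([B-P], [N-T-Y]). The idea that positivity should appear after a half-shift of contour, with unitary principal series as fibers, is part of Gaiotto's sphere quantization ([Ga], see also [G-O]). Klyuev [Kl] proved the trace property for Coulomb branches of gauge theories by cancelling poles against zeros of the weight, and our contour argument follows his. For $G=SL_n$ the cone $X$ is such a Coulomb branch. For exceptional $G$ no such description is expected ([B-F-N2]). Our replacement for it is a theorem of Ginzburg and Riche [G-R].

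## §2. The Quantization Problem for Moore–Tachikawa Cones.

Let $K$ be a compact form of $G$, with conjugation $c$, and let $T$ be a $c$-stable maximal torus. We write $\Lambda$ for the weight lattice, $W$ for the Weyl group and $\rho$ for the half-sum of the positive roots. Put $\nu_\alpha=\langle\nu,\alpha^\vee\rangle$ and
$$|\mu|=\sum_{\alpha>0}|\mu_\alpha|,\qquad p(\mu)=(-1)^{|\mu|},\qquad \Delta(\nu)=\prod_{\alpha>0}\nu_\alpha/\rho_\alpha .$$
Call a character of $\Lambda$ *central* if it is trivial on the roots. An example is $p$. Since $G$ is simply connected, the central characters are exactly the $W$-invariant ones. Let $S$ be the ring of polynomials in $\nu\in\mathfrak t^*$, and let $Z=S^W$.

Let $\mathrm{Gr}$ be the affine Grassmannian of the dual group $\check G$, and let $\Gamma=\check G[[z]]\rtimes\mathbb C^*$. The torus fixed points are $z^\mu$, $\mu\in\Lambda$, with inclusions $i_\mu$. We use two ring objects from [B-F-N2, §2].

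The first is the regular sheaf $\mathcal R$, which corresponds to $\mathbb C[G]$ under the Satake equivalence. The second is the object $\mathcal N$ defined by the variety of triples for the adjoint representation of $\check G$, on which loop rotation acts with weight $\frac12$. Put
$$\mathcal F=\mathcal R^{\otimes^!b}\otimes^!\mathcal N^{\otimes^!g},\qquad A_\hbar=H^*_\Gamma(\mathrm{Gr},\mathcal F).$$
This is a graded algebra with an action of $G^b$. The quotient $R=A_\hbar/\hbar$ is commutative. We set $X=\operatorname{Spec}R$ and $A=A_\hbar/(\hbar-1)$, filtered by cohomological degree. The grading by the components of $\mathrm{Gr}$ makes each central character act on $A$ as an automorphism.

Let $D_\mu$ and $N_\mu$ be the $\check T\times\mathbb C^*$-equivariant cohomology of $i_\mu^!\mathcal R$ and of $i_\mu^!\mathcal N$, at $\hbar=1$. Convolution makes $D=\bigoplus D_\mu$ and $N=\bigoplus N_\mu$ into algebras containing $S$. The group $W$ acts on both, taking the $\mu$-component to the $w\mu$-component.

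**Theorem 2.1 ([G-R, §1.5 and §1.7]).** *As an algebra with $G$-action, $D$ is the algebra of differential operators on the basic affine space of $G$. The $D_\mu$ are the weight spaces for the right $T$-action. An operator of order $m$ in $D_\mu$ has degree $2m+\langle\mu,2\rho^\vee\rangle$. The $G$-multiplicity spaces in $D_\mu$ are free filtered $S$-modules of finite rank, and $\operatorname{gr}D$ is the ring of functions on the cotangent bundle.*

We normalize this identification so that the functions form $\bigoplus V_\lambda$, with $V_\lambda\subset D_\lambda$, and so that $S$ acts on the functions in $V_\lambda$ by evaluation at $\lambda+\rho$. Then $D_0=U\mathfrak g\otimes_ZS$, and
$$x\,f(\nu)=f(\nu-\mu)\,x\qquad(x\in D_\mu,\ f\in S).\tag{2.1}$$
Choose highest weight functions $x_\lambda\in V_\lambda$ with $x_\lambda x_{\lambda'}=x_{\lambda+\lambda'}$. For $\mu=w\lambda$ put $x_\mu=w(x_\lambda)$. This is the lowest class in the costalk of $\mathrm{IC}_\lambda$ at $z^\mu$, and it has degree $|\mu|$.

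Writing $[0,m]$ for the closed interval with endpoints $0$ and $m$, put
$$\Pi_\mu=\prod_{\alpha>0}\ \prod_{j\in\mathbb Z\cap[0,\mu_\alpha]}(\nu_\alpha-j),\qquad \Theta_\mu=\prod_{\alpha>0}\ \prod_{j\in(\frac12+\mathbb Z)\cap[0,\mu_\alpha]}(\nu_\alpha-j).$$
By [B-F-N1, §4], $N_\mu=Sr^\mu$ for a class $r^\mu$ of degree $2|\mu|$ satisfying (2.1). Moreover
$$r^\mu r^{-\mu}=p(\mu)\Theta_\mu^2,\qquad r^\lambda r^{\lambda'}=r^{\lambda+\lambda'}\quad(\lambda,\lambda'\text{ dominant}).\tag{2.2}$$

**Proposition 2.2.** *(i) There are compatible antilinear automorphisms $\tau$ of $D$, $N$ and $A$. They preserve degrees, commute with $W$, and intertwine the action of $\mathsf g\in G$ with that of $c(\mathsf g)$. They satisfy*
$$\tau D_\mu=D_{-\mu},\qquad \tau r^\mu=r^{-\mu},\qquad(\tau f)(\nu)=\overline{f(-\bar\nu)}.$$
*(ii) There is a $G^b$-equivariant linear anti-automorphism $\iota$ of $A$ preserving degrees.*

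**Proof.** Let $\check c$ be a Chevalley involution of $\check G$ inverting $\check T$. It acts on $\mathrm{Gr}$ and on the variety of triples, and it sends $z^\mu$ to $z^{-\mu}$. Combined with conjugation of coefficients, it gives an antilinear tensor autoequivalence of the Satake category. This autoequivalence permutes the simple objects as $c$ does, so by Tannakian theory it is isomorphic to the one induced by $c$. Applying this isomorphism to $\mathbb C[G]$ gives (i).

For (ii) use the anti-automorphism $\gamma\mapsto\check c(\gamma)^{-1}$ of the loop group. It acts on the double quotient by $\check G[[z]]$, fixes each orbit, commutes with loop rotation and reverses convolution. It preserves equivariant cohomology and commutes with Verdier duality, hence with $\otimes^!$. It lifts to the stack of triples, where it exchanges the two lattices.

On the Satake category it preserves the fiber functor, which determines the commutativity constraint (compare [Z, §2.4]). It is therefore a tensor autoequivalence fixing all simple objects, and so is isomorphic to the identity. Thus it identifies $\mathcal F$ with its opposite ring object, equivariantly for $G^b$. ∎

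## §3. Realization by Difference Operators.

Put $B_\mu=D_\mu^{\otimes b}\otimes N_\mu^{\otimes g}$, with tensor products over $S$ acting on the left. Then $B=\bigoplus B_\mu$ is an algebra under factorwise multiplication. By the Künneth formula it is the algebra of costalks of $\mathcal F$. The Koszul sign in this formula is removed by multiplying the components with $p(\mu)=-1$ by a fourth root of unity. This changes $\tau$ only by a central character.

Let $B^{\rm loc}$ be obtained by inverting all $\nu_\alpha-j$ with $j\in\mathbb Z$. For dominant $\lambda$ put
$$X_\lambda=x_\lambda^{\otimes b}\otimes(r^\lambda)^{\otimes g},\qquad e_\lambda=\prod_{\alpha>0}\prod_{j=0}^{\lambda_\alpha-1}(\nu_\alpha-j).$$

**Proposition 3.1.** *We have $\operatorname{gr}A=R$, $F_0A=\mathbb C$ and $\dim F_kA<\infty$. There is a $G^b$-equivariant algebra embedding $A\to(B^{\rm loc})^W$, $a\mapsto\sum a_\mu$, with the following properties.*

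*(i) Each $a_\mu$ becomes an element of $B_\mu$ after multiplication by a product of distinct factors $\nu_\alpha-j$, $\alpha>0$.*

*(ii) The classes supported at $z^0$ form $U\mathfrak g\otimes_Z\cdots\otimes_ZU\mathfrak g$. This subalgebra contains every vector fixed by one of the $b$ factors of $G^b$, and the commutator action of $\mathfrak g^{\oplus b}$ is the derivative of the $G^b$-action. In particular $A^{G^b}=Z$.*

*(iii) If $a$ has type $V_\lambda^{\otimes b}$, then $a_\mu=0$ unless $\mu$ is a weight of $V_\lambda$. If moreover $a\in F_kA$ is a highest weight vector, then*
$$a_\lambda=f\,e_\lambda^{-1}X_\lambda,\qquad f\in S,\quad 2\deg f\le k-\kappa|\lambda|.$$
*There is such a vector $m_\lambda\in F_{\kappa|\lambda|}A$ with $f=1$.*

*(iv) After inverting the $\nu_\alpha$, the ring $S\otimes_ZR$ is isomorphic to $\operatorname{gr}B$ with the $\nu_\alpha$ inverted.*

**Proof.** The costalk of $\mathcal F$ at $z^\mu$ lies in degrees at least $(b+2g)|\mu|$ and congruent to $b|\mu|$ modulo $2$. The orbit through $z^\mu$ has dimension $|\mu|$ and even cohomology. Hence the long exact sequences of the orbit stratification split into short ones. The orbit through $z^\mu$ contributes a free $\mathbb C[\hbar]$-module in degrees at least $\kappa|\mu|$, finite-dimensional in each degree. This proves the first assertions.

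By the localization theorem, pushforward from the fixed points becomes an isomorphism after inverting the affine coroots $\nu_\alpha-j\hbar$. Its inverse is our embedding, and at $\hbar=0$ this gives (iv). Convolving a class supported at $z^\mu$ with a $\Gamma$-equivariant class translates the latter by $z^\mu$. This moves $z^{\mu'}$ to $z^{\mu+\mu'}$ and replaces $\nu$ by $\nu-\mu$. So the embedding is multiplicative.

The kernel of an affine coroot $\beta$ has a fixed locus in $\mathrm{Gr}$ consisting of points and projective lines. At the generic point of $\beta=0$, the cokernel of pushforward therefore embeds in the equivariant cohomology of these lines with their two fixed points removed. That cohomology is annihilated by $\beta$. Since the costalks are free, (i) follows.

The classes supported at $z^0$ form $B_0^W$. The group $W$ fixes $\mathfrak g\subset D_0$, because a quantum moment map for a semisimple group is unique. The $G$-invariant summand of $\mathcal R$ is supported at $z^0$. This proves (ii).

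The summand of $\mathcal F$ of type $V_\lambda^{\otimes b}$ is supported on the closure of the orbit of $z^\lambda$. On that orbit it is a shifted constant sheaf, with lowest class in degree $\kappa|\lambda|$. Restriction to the orbit is surjective by parity. The tangent weights at $z^\lambda$ are the factors of $e_\lambda$, and (iii) follows. ∎

By uniqueness of quantum moment maps we also have $\tau(\xi)=c(\xi)$ and $\iota(\xi)=-\xi$ for $\xi\in\mathfrak g^{\oplus b}$. In particular $\iota$ acts on $Z$ by $\nu\mapsto-\nu$.

## §4. Differential Operators on the Basic Affine Space.

We write $\langle\,\cdot\,\rangle$ for projection onto the $G$-invariants in $D$, and onto the $G^b$-invariants in $B^{\rm loc}$ and $A$. Its values are functions of $\nu$. The following lemma takes the place of the Capelli identity.

**Lemma 4.1.** *For $x\in D_\mu$ and $y\in D_{-\mu}$ put $F_{x,y}=\Delta\langle xy\rangle$. Then*

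*(i) $F_{x,y}(\nu)=F_{y,x}(\nu-\mu)$;*

*(ii) $F_{x,y}$ is divisible by $\Pi_\mu$.*

**Proof.** The algebra $D$ acts on the cohomology of the structure sheaf of the basic affine space, preserving cohomological degree. By Bott's theorem this cohomology is a sum of spaces $L_\nu$, indexed by regular $\nu\in\Lambda$, on which $S$ acts by evaluation at $\nu$. Each $L_\nu$ is an irreducible $G$-module of dimension $|\Delta(\nu)|$. It lies in degree $\ell(\nu)=\#\{\alpha>0:\nu_\alpha<0\}$.

The trace of $xy$ on $L_\nu$ is $|\Delta(\nu)|\langle xy\rangle(\nu)$. Cyclicity of the trace gives (i) whenever $\nu$ and $\nu-\mu$ are regular dominant, and hence identically.

It follows that $F_{x,y}$ vanishes on the hyperplanes $\nu_\alpha=0$ and $\nu_\alpha=\mu_\alpha$. Let $j$ be an integer strictly between $0$ and $\mu_\alpha$. Consider $\nu\in\Lambda$ with $\nu_\alpha=j$ and $|\nu_\beta|>|\mu_\beta|$ for all other positive roots $\beta$. Then $\ell(\nu-\mu)\ne\ell(\nu)$, so $y$ annihilates $L_\nu$. These $\nu$ are Zariski dense in the hyperplane $\nu_\alpha=j$. ∎

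Next we compute symbols. Over regular $\nu$, the cotangent bundle of the basic affine space is $G\times\mathfrak t^*_{\rm reg}$, with moment map $(\mathsf g,\nu)\mapsto\mathsf g\nu$. The symbols of elements of $D_\mu$ transform by $t^{-\mu}$ under right translation by $t\in T$.

The antiholomorphic map induced by $\tau$ is $c$-equivariant and compatible with the moment map. So it has the form $(\mathsf g,\nu)\mapsto(c(\mathsf g)t(\nu),-\bar\nu)$ with $t(\nu)\in T$. Let $x,x'\in D_\mu$ have symbols $\phi,\phi'$. At a regular imaginary $\nu$, the symbol of $\langle x\,\tau x'\rangle$ is therefore
$$\chi_\nu(\mu)\int_K\phi(u,\nu)\overline{\phi'(u,\nu)}\,du,\tag{4.1}$$
where $\chi_\nu$ is a character of $\Lambda$.

The polynomial $\langle x_\mu\tau x_\mu\rangle$ has degree at most $|\mu|$. Lemma 4.1(ii) and (4.1) then give
$$\langle x_\mu\tau x_\mu\rangle=\gamma_\mu\,\Pi_\mu\Big/\prod_{\alpha>0}\nu_\alpha,\qquad\gamma_\mu\ne0.\tag{4.2}$$
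For dominant $\lambda$, Schur orthogonality gives $\int_K|x_\lambda|^2=|x_\lambda(1)|^2/\dim V_\lambda$. So (4.1) shows that $\lambda\mapsto\gamma_\lambda\dim V_\lambda$ is multiplicative. We rescale the $x_\lambda$ so that $|\gamma_\lambda|=1/\dim V_\lambda$.

Put $s(\nu)=\prod_{\alpha>0}\sin\pi\nu_\alpha$. Let $D_\mu(\nu)$ be the fiber of the left $S$-module $D_\mu$ at $\nu$.

**Proposition 4.2.** *There is a central character $\varepsilon$ with the following property. Let $\mu\in\Lambda$ and $\nu=\mu/2+iy$, with $y$ real and regular. Then*
$$h(x,x')=\varepsilon(\mu)^{-1}\,\frac{\Delta(\nu)}{s(\nu)}\,\langle x\,\tau x'\rangle(\nu)$$
*is a positive definite Hermitian form on $D_\mu(\nu)$.*

**Proof.** Since $\mu-\bar\nu=\nu$, formula (2.1) shows that $h$ is a well-defined sesquilinear form on the fiber. For $z=n/2+it$ with $n\ge0$ an integer and $t$ real, we have
$$\frac{z(z-1)\cdots(z-n)}{\sin\pi z}=\frac{(-1)^n}{\pi}\,|\Gamma(1+z)|^2.\tag{4.3}$$
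So $\Pi_\mu/s$ is real of constant sign on $\operatorname{Re}\nu=\mu/2$. By (4.2) there is a unique $\varepsilon(\mu)$ of modulus one such that $h(x_\mu,x_\mu)>0$ for all $y$. The function $\varepsilon$ is $W$-invariant, because $W$ commutes with $\tau$ and preserves $\Delta/s$.

We next show that $h$ is Hermitian and nondegenerate. No $\nu_\alpha$ is an integer. Hence all Verma modules with infinitesimal character $\nu$ are irreducible, and by Duflo's theorem the algebra $U_\nu=D_0(\nu)$ is simple. The same holds for $U_{\nu-\mu}$.

By (4.2) and Lemma 4.1(i), both $D_\mu D_{-\mu}$ and $D_{-\mu}D_\mu$ contain a nonzero product of linear factors $\nu_\alpha-j$, up to a scalar. So $D_\mu(\nu)$ is an invertible $(U_\nu,U_{\nu-\mu})$-bimodule, and is therefore simple.

Lemma 4.1(i) with $\mu=0$ says that $\langle\,\cdot\,\rangle$ is a trace on $D_0$. For $\xi\in\mathfrak g$ this gives
$$h(\xi x,x')=h(x,x'c(\xi)),\qquad h(x\xi,x')=h(x,c(\xi)x').$$
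Thus the radical of $h$ is a proper sub-bimodule, and so is zero. The form $\overline{h(x',x)}$ satisfies the same two identities. By Schur's lemma it is proportional to $h$, and evaluation at $x_\mu$ shows that it equals $h$.

On each $G$-isotypic component, the signature of $h$ is now constant as $y$ varies in a Weyl chamber. Choose a homogeneous $S$-basis of the component, and let $y$ go to infinity along the ray through $y_0$. The phase of $\Delta/s$ tends to
$$\vartheta(\mu)=\prod_{\alpha>0}\exp\big(\tfrac{\pi i}{2}\,\mu_\alpha\operatorname{sgn}(y_0)_\alpha\big).$$
Rescale the basis vectors by suitable positive factors. By (4.1), the matrix of $h$ then tends to $\varepsilon(\mu)^{-1}\vartheta(\mu)\chi_{iy_0}(\mu)$ times a Gram matrix of linearly independent functions in $L^2(K)$.

Taking $x=x_\mu$ shows that this scalar is positive. So $h$ is positive definite. Moreover $\varepsilon$ is the phase of the character $\vartheta\chi_{iy_0}$. Being $W$-invariant, it is central. ∎

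From now on we multiply $\tau$ on $D_\mu$ by $\varepsilon(\mu)^{-1}$, so that $\varepsilon=1$. Then (4.3) gives $\gamma_\lambda=p(\lambda)/\dim V_\lambda$. By Lemma 4.1(i),
$$\langle\tau(x_\lambda)x_\lambda\rangle=\frac{p(\lambda)}{\dim V_\lambda}\prod_{\alpha>0}(\nu_\alpha+1)_{\lambda_\alpha}.\tag{4.4}$$

**Lemma 4.3.** *After composing $\iota$ with a central character, $\operatorname{gr}\iota$ acts on $R_k$ by $i^k$.*

**Proof.** The map $\beta$ equal to $i^{-k}\operatorname{gr}\iota$ on $R_k$ is a $G^b$-equivariant automorphism of $R$ fixing the $b$ moment maps. In particular it fixes $Z$. By Proposition 3.1(iv) it acts on a variety over $\mathfrak t^*_{\rm reg}$ with fibers $G^b/T'$, where $T'=\{t_1\cdots t_b=1\}\subset T^b$.

An equivariant automorphism of such a fiber which preserves the moment maps is a translation by an element of $T^b/T'=T$. So $\beta$ multiplies $\mu$-components by a character $\zeta_\nu(\mu)$. Apply Proposition 3.1(iii) and $W$-invariance to the image of the symbol of $m_\lambda$. We find that $\zeta_\nu(w\lambda)$ is independent of both $\nu$ and $w$. So $\zeta_\nu$ is a fixed central character. ∎

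## §5. Quantization of $X$.

We normalize $\iota$ as in Lemma 4.3. We let $\tau$ act on $B_\mu$ as $p(\mu)^{g+1}$ times the factorwise map. This differs from the map in Proposition 2.2 by a central character, so it preserves $A$. Let $\sigma=p^b$, which acts on $R_k$ by $(-1)^k$. Put
$$\Omega=\prod_{\alpha>0}(-\sin^2\pi\nu_\alpha),\qquad C=\prod_{\alpha>0}\cos\pi\nu_\alpha,\qquad \varpi=\Omega\,\Big(\frac\Delta s\Big)^bC^{-2g}.$$
On the imaginary subspace $\varpi$ is nonnegative, and it decays exponentially because $\kappa>0$. Using Lebesgue measure there, define
$$\mathrm{Tr}(a)=\int_{\operatorname{Re}\nu=0}\langle a\rangle(\nu)\,\varpi(\nu)\,d\nu\qquad(a\in A).\tag{5.1}$$

**Theorem 5.1.** *For all $a,a'\in A$ we have*
$$\mathrm{Tr}(aa')=\mathrm{Tr}(a'\sigma(a)),\qquad\mathrm{Tr}(\iota a)=\mathrm{Tr}(a).$$
*The form $\mathrm{Tr}(a\,\tau a')$ is Hermitian and positive definite, and $\tau^2=\sigma$.*

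The proof is in §6. Let $A_k$ be the orthogonal complement of $F_{k-1}A$ in $F_kA$, and identify $A_k$ with $R_k$.

**Corollary 5.2.** *For $a\in R_k$ and $a'\in R_l$, the product of $A$ has the form*
$$a*a'=\sum_{j=0}^{\min(k,l)}C_j(a,a'),\qquad C_j(a,a')\in R_{k+l-2j},$$
*with $C_j(a',a)=(-1)^jC_j(a,a')$. Thus $X$ has an even unitary short star-product.*

**Proof.** The space $A_k$ consists of the $a\in F_kA$ with $\mathrm{Tr}(aF_{k-1}A)=0$, or equivalently with $\mathrm{Tr}(F_{k-1}A\cdot a)=0$. It is therefore preserved by $\sigma$, $\tau$ and $\iota$. So $\sigma$ and $\iota$ act on it by $(-1)^k$ and $i^k$. This gives the parity of the components and the symmetry of the $C_j$.

If $a''\in F_mA$ with $m<|k-l|$, then $\mathrm{Tr}(aa'a'')=0$. For $k>l$ this holds because $a'a''\in F_{k-1}A$. For $l>k$ we first move $a$ to the right. Hence no component of degree less than $|k-l|$ occurs. ∎

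**Theorem 5.3.** *The algebra $A$ is simple.*

Now let $b$ be even, so that only even degrees occur. Put
$$a^\dagger=\tau\big(p^{\kappa/2}\iota(a)\big).$$
The operator $p^{\kappa/2}\iota$ preserves each $A_k$, has eigenvalues $\pm1$ and commutes with $\tau$. So $\dagger$ is an antilinear anti-involution, and it defines a real form of $X$. We have $\xi^\dagger=-\xi$ for $\xi\in\operatorname{Lie}K^b$.

Let $R(Y)=\bigoplus_\lambda V_\lambda^{\otimes b}$ with the Cartan product. Its spectrum $Y$ is a cone over the product of $b$ flag varieties.

**Theorem 5.4.** *Let $b$ be even. There is an irreducible $A$-module $H$ with a positive definite inner product for which $a^\dagger$ is adjoint to $a$. It has the following properties.*

*(i) $H=\bigoplus_\lambda H_\lambda$ with $H_\lambda\simeq V_\lambda^{\otimes b}$. There are highest weight vectors $v_\lambda\in H_\lambda$ with $m_\lambda v_{\lambda'}=v_{\lambda+\lambda'}$.*

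*(ii) The norms $\|v_\lambda\|^2$ are given by (1.2).*

*(iii) $F_kA\cdot v_0=\bigoplus_{\kappa|\lambda|\le k}H_\lambda$, and $\operatorname{gr}H$ is the quotient algebra $R(Y)$ of $R$.*

The proof is in §7. By (iii), $Y$ is a closed cone in $X$ of half the dimension.

The open $G^b$-orbit in $Y$ is a principal $T$-bundle over the product of flag varieties, and it has an invariant volume form of $T$-weight $2\rho$. So we may regard $H$ as a space of half-forms on which $H_\lambda$ has weight $\lambda+\rho$. This weight is its infinitesimal character.

Define the energy operator to be $\kappa\langle\lambda+\rho,\rho^\vee\rangle$ on $H_\lambda$. By (iii) and adjointness, an element $a\in F_kA$ changes energy by at most $k/2$. The part raising it by $k/2$ is multiplication by the symbol of $a$ on $Y$. The part lowering it by $k/2$ is adjoint to multiplication by the symbol of $a^\dagger$. These are the creation and annihilation operators of the model.

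## §6. Positivity and Simplicity.

**Proof of Theorem 5.1.** For $a,a'\in A$ we have $\varpi\langle aa'\rangle=\sum_\mu I_\mu(a,a')$, where
$$I_\mu(a,a')=\varpi\,\langle a_\mu a'_{-\mu}\rangle.$$
By Proposition 3.1(i) and (2.2), $I_\mu(a,a')$ is a finite sum of terms
$$\pm\frac{\Omega}{q\,q'}\cdot\prod_{i=1}^b\frac{F_{x_i,y_i}}{s}\cdot\Big(\frac{\Theta_\mu}{C}\Big)^{2g}.\tag{6.1}$$
Here $x_i\in D_\mu$ and $y_i\in D_{-\mu}$, and each of $q,q'$ is a product of distinct factors $\nu_\alpha-j$.

The first factor in (6.1) is entire. By Lemma 4.1(ii) and the definition of $\Theta_\mu$, the remaining factors are holomorphic near the tube where $\operatorname{Re}\nu$ lies on the segment from $0$ to $\mu$. On this tube (6.1) is bounded by a polynomial times $\exp(-\kappa\pi\sum_{\alpha>0}|\operatorname{Im}\nu_\alpha|)$. By Cauchy's theorem, the integral of $I_\mu(a,a')$ over $\operatorname{Re}\nu=t\mu$ is independent of $t\in[0,1]$.

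The functions $\Omega$ and $C^2$ are $\Lambda$-periodic, and $s(\nu-\mu)=p(\mu)s(\nu)$. So Lemma 4.1(i) and (2.1) give
$$I_\mu(a,a')(\nu)=p(\mu)^b\,I_{-\mu}(a',a)(\nu-\mu).$$
Taking $t=1$ proves $\mathrm{Tr}(aa')=\mathrm{Tr}(a'\sigma(a))$. Also $\mathrm{Tr}(\iota a)=\mathrm{Tr}(a)$, because $\varpi$ is even.

Now take $a'=\tau a$ and $t=\frac12$. At $\nu=\mu/2+iy$ with $y$ regular, the function $\Omega$ has sign $p(\mu)$, and $\Theta_\mu/C$ is real and nonzero. The sign of $\Omega$ and the sign $p(\mu)^g$ from (2.2) cancel the factor $p(\mu)^{g+1}$ in the definition of $\tau$. We obtain
$$\mathrm{Tr}(a\,\tau a)=\sum_\mu\int_{\operatorname{Re}\nu=\mu/2}|\Omega|\,\Big|\frac{\Theta_\mu}C\Big|^{2g}\,h^{\otimes b}\big(a_\mu(\nu),a_\mu(\nu)\big)\,d\nu.\tag{6.2}$$
If $a\ne0$, then some $a_\mu$ is nonzero at almost every point of its contour. So (6.2) is positive by Proposition 4.2.

A positive sesquilinear form is Hermitian. In particular $\mathrm{Tr}(\tau a)=\overline{\mathrm{Tr}(a)}$. Hence
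$$\mathrm{Tr}(\tau(a)\,\tau^2a')=\mathrm{Tr}(a'\,\tau a)=\mathrm{Tr}(\tau(a)\,\sigma a'),$$
and nondegeneracy gives $\tau^2=\sigma$. ∎

The remaining proofs use one computation. Fix a dominant $\lambda$. For each weight $\mu$ of $V_\lambda$ put $f_\mu=\langle(\tau m_\lambda)_{-\mu}(m_\lambda)_\mu\rangle$. Then for $z\in Z$,
$$\langle\tau(m_\lambda)\,z\,m_\lambda\rangle(\nu)=\sum_\mu f_\mu(\nu)\,z(\nu+\mu),\qquad f_{w\lambda}(\nu)=f_\lambda(w^{-1}\nu).\tag{6.3}$$
In $f_\lambda$ the two Euler classes contribute the denominator
$$e_\lambda(-\nu)\,e_\lambda(\nu+\lambda)=p(\lambda)\prod_{\alpha>0}(\nu_\alpha)_{\lambda_\alpha}(\nu_\alpha+1)_{\lambda_\alpha}.$$
Combining this with (4.4), (2.2) and the normalization of $\tau$, we get
$$f_\lambda(\nu)=\frac{p(\lambda)^b}{(\dim V_\lambda)^b}\prod_{\alpha>0}\frac{(\nu_\alpha+1)_{\lambda_\alpha}^{\,b-1}\,(\nu_\alpha+\frac12)_{\lambda_\alpha}^{\,2g}}{(\nu_\alpha)_{\lambda_\alpha}}.\tag{6.4}$$

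**Proof of Theorem 5.3.** Let $I\ne0$ be a two-sided ideal. It is $G^b$-stable by Proposition 3.1(ii), so $\langle I\rangle=I\cap Z$. This intersection is nonzero by Theorem 5.1. Let $\Sigma\subsetneq\mathfrak t^*$ be its zero set. It suffices to show that $\Sigma$ is empty.

Suppose not. Since $\Sigma$ is $W$-stable, it contains a point $\nu_0$ whose real part $\xi$ is dominant. Let $W_0$ be the stabilizer of $\nu_0$, and let $\lambda$ be regular dominant.

Suppose that $\mu$ is a weight of $V_\lambda$ and that $\nu_0+\mu=w(\nu_0+\lambda)$. Comparing lengths of real parts gives $\mu=u\lambda$ with $u\xi=\xi$. Since $\xi+\lambda$ is regular, $w=u$, and then $w\in W_0$. So this happens only for $\mu\in W_0\lambda$.

By (6.4), $1/f_\lambda$ is regular at $\nu_0$. Since $\nu_0+\lambda$ is regular, we can choose $q\in Z$ such that $q(\nu+\lambda)$ agrees with $1/f_\lambda(\nu)$ to high order at $\nu_0$. We can also require that $q$ vanish to high order at $\nu_0+\mu$ for all weights $\mu\notin W_0\lambda$.

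For $z\in I\cap Z$, apply (6.3) to $qz$, and let $\nu$ tend to $\nu_0$ along a generic line. The left side belongs to $I\cap Z$, so it tends to $0$. The right side tends to $|W_0|\,z(\nu_0+\lambda)$.

Thus $\nu_0+\lambda\in\Sigma$ for every regular dominant $\lambda$. These points are Zariski dense, which is a contradiction. ∎

## §7. The Fock Space.

In this section $b$ is even, and we prove Theorem 5.4.

Put $\varphi(a)=\langle a\rangle(\rho)$. Then $\varphi(a^\dagger)=\overline{\varphi(a)}$. Let $J$ be the left ideal $\{a:\varphi(Aa)=0\}$. Put $H=A/J$, and let $v_0$ be the class of $1$. The formula
$$\langle av_0\,|\,a'v_0\rangle=\varphi(a'^\dagger a)$$
defines a nondegenerate Hermitian form on $H$ for which $a^\dagger$ is adjoint to $a$.

Let $\xi$ lie in one summand of $\mathfrak g^{\oplus b}$. The projection $\langle a\xi\rangle$ depends only on the part of $a$ fixed by the other factors of $G^b$. Since $b\ge2$, Proposition 3.1(ii) shows that this part lies in $U\mathfrak g$. So $\langle a\xi\rangle\in U\mathfrak g\cdot\mathfrak g$, and it vanishes at $\rho$.

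Therefore $\xi v_0=0$, and $A\to H$ is $G^b$-equivariant. The $b$ copies of the center of $U\mathfrak g$ coincide in $A$. So only the types $V_\lambda^{\otimes b}$ occur in $H$. Let $H_\lambda$ be the corresponding isotypic components. They are mutually orthogonal, and $z\in Z$ acts on $H_\lambda$ by $z(\lambda+\rho)$.

Let $a,a'\in A$ be highest weight vectors of type $V_\lambda^{\otimes b}$. Put $a''=p^{\kappa/2}\iota(a')$, so that $a'^\dagger=\tau a''$. Let $f$ and $f''$ be the polynomials attached to $a$ and $a''$ by Proposition 3.1(iii).

For each weight $\mu\ne\lambda$ of $V_\lambda$, the vector $\rho+\mu$ is strictly shorter than $\rho+\lambda$. So there is $q\in Z$ with $q(\rho+\lambda)=1$ which vanishes to high order at all the other points $\rho+\mu$. We have $\varphi(a'^\dagger a)=\varphi(a'^\dagger qa)$.

Expand the right side as in (6.3), and let $\nu$ tend to $\rho$ along a generic line. Only the term $\mu=\lambda$ survives, and $f_\lambda$ is regular at $\rho$. Hence
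$$\langle av_0\,|\,a'v_0\rangle=f(\lambda+\rho)\,\overline{f''(-\rho)}\,f_\lambda(\rho).\tag{7.1}$$
So the form has rank at most one on the highest weight vectors of $H_\lambda$. Since it is nondegenerate, $H_\lambda$ is irreducible or zero.

Put $v_\lambda=m_\lambda v_0$. For $a'=m_\lambda$, Lemma 4.3 and $i^{\kappa|\lambda|}=p(\lambda)^{\kappa/2}$ show that $a''\equiv m_\lambda$ modulo lower degree. So $f''=1$, and (7.1) gives $\|v_\lambda\|^2=f_\lambda(\rho)$. Now
$$\prod_{\alpha>0}(\rho_\alpha+1)_{\lambda_\alpha}=\dim V_\lambda\prod_{\alpha>0}(\rho_\alpha)_{\lambda_\alpha}.$$
Substituting this into (6.4) gives (1.2). In particular $H_\lambda\ne0$, and the form is positive definite.

A submodule of $H$ and its orthogonal complement are both sums of spaces $H_\lambda$. One of them contains the cyclic vector $v_0$. So $H$ is irreducible.

Formula (7.1) also shows that
$$av_0=f(\lambda+\rho)\,v_\lambda.\tag{7.2}$$
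We have $X_\lambda X_{\lambda'}=X_{\lambda+\lambda'}$ and $e_\lambda(\nu)e_{\lambda'}(\nu-\lambda)=e_{\lambda+\lambda'}(\nu)$. So the product $m_\lambda m_{\lambda'}$ has $f=1$, and (7.2) gives $m_\lambda v_{\lambda'}=v_{\lambda+\lambda'}$. This proves (i) and (ii).

If $a$ has degree less than $\kappa|\lambda|$, then $f=0$. With (7.2), this gives the filtration in (iii).

Thus $\operatorname{gr}H$ is a graded quotient algebra of $R$, with $V_\lambda^{\otimes b}$ in degree $\kappa|\lambda|$. Every constituent $V_{\lambda''}$ of $V_\lambda\otimes V_{\lambda'}$ other than the Cartan component has $|\lambda''|<|\lambda|+|\lambda'|$. So multiplication in $\operatorname{gr}H$ is the Cartan product. This completes the proof. ∎

## §8. The Reproducing Kernel of $\mathcal H$.

Let $\mathcal H$ be the Hilbert space completion of $H$. We identify $H$ with $R(Y)$, trivializing the half-forms by the invariant volume form.

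Give each $V_\lambda^{\otimes b}$ the auxiliary $K^b$-invariant norm in which $v_\lambda$ has length one. For each fundamental weight $\omega_j$, $1\le j\le r$, let $t_j$ be the reproducing kernel of $V_{\omega_j}^{\otimes b}$ for this norm. It is a regular function on $Y\times\overline Y$.

**Theorem 8.1.** *The space $\mathcal H$ consists of holomorphic half-forms on $Y$. Its reproducing kernel is*
$$\mathcal K=\sum_{\lambda=\sum n_j\omega_j}\frac{\dim V_\lambda}{\prod_{\alpha>0}(\rho_\alpha)_{\lambda_\alpha}^{\,b-2}(\rho_\alpha+\frac12)_{\lambda_\alpha}^{\,2g}}\;t_1^{n_1}\cdots t_r^{n_r},$$
*and this series is an entire function of $t_1,\dots,t_r$.*

**Proof.** Evaluation of $V_\lambda^{\otimes b}$ at a point of $Y$ is the Cartan product of the evaluations in the fundamental weights. So its kernel for the auxiliary norm is $t_1^{n_1}\cdots t_r^{n_r}$. Dividing by $\|v_\lambda\|^2$ gives the kernel of $H_\lambda$.

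The denominator in the series is at least $\prod_{\alpha>0}(\lambda_\alpha!)^\kappa$, while $\dim V_\lambda$ grows polynomially. So the series is entire. By the Cauchy–Schwarz inequality, every element of $\mathcal H$ is then a locally uniformly convergent sum of regular functions. ∎

## §9. Examples of the Quantization.

**Example 9.1.** Let $G=SL_2$, $b=4$ and $g=0$. Then $X$ is the closure of the minimal nilpotent orbit of $\mathfrak{so}(8)$. Formula (1.2) becomes (1.1), the energy on $H_n$ is $n+1$, and
$$\mathcal K=\sum_{n\ge0}\frac{n+1}{(n!)^2}\,t^n={}_1F_2(2;1,1;t).$$
This agrees with [B, Theorem 8.1 and Example 9.1].

**Example 9.2.** Let $G=SL_2$, $b=3$ and $g=0$. Then $A$ is the Weyl algebra of $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. At $\nu=iy$ the weight $\varpi$ is $y^3/\sinh\pi y$. Hence
$$\frac{\mathrm{Tr}(\nu^2)}{\mathrm{Tr}(1)}=-\frac{\int_0^\infty y^5\,dy/\sinh\pi y}{\int_0^\infty y^3\,dy/\sinh\pi y}=-2.$$
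As a check, the normalized twisted trace of the Weyl algebra is evaluation of the Weyl symbol at the origin. Each of the four oscillators contributes $-\frac34$ to the Casimir element $\nu^2-1$, and this again gives $-2$.

**Example 9.3.** Let $G=SL_3$ and $g=0$. For $b=3$, $X$ is the closure of the minimal orbit of $E_6$ ([B-F-N2, §5]), and (5.1) is a two-dimensional integral for its invariant inner product. For $b=4$, $X$ has dimension $28$. Its Fock space has norms
$$\|v_{m\omega_1+n\omega_2}\|^2=\frac{2\,\big(m!\,n!\,(m+n+1)!\big)^2}{(m+1)(n+1)(m+n+2)}.$$
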